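\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{On the Number of Embeddings of Minimally Rigid Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar linkage consists of rigid links held together by pin joints. A minimally rigid linkage with $L$ independent loops and generic dimensions has at most $\binom{2L}{L}\approx 4^L$ complex embeddings. For a Laman graph on $n$ vertices we have $L=n-2$, and this is the bound of Borcea and Streinu, now known to be exponentially too large for graphs. We show that for linkages it has the correct exponential order: the maximum is $4^{L-O(\sqrt L\log^2L)}$.

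The same estimate holds for the largest degree of a curve traced by a mechanism with $L$ loops. The classical curves of Wunderlich have degree $2\cdot 3^L$.

The proof turns acyclic orientations of a trivalent graph into embeddings, and uses a random walk to find graphs with enough orientations.
\end{abstract}

\section{Introduction}

Our subject is the assembly of {\em rigid planar pieces joined by pins}. Suppose we know the shape of each piece and which pieces meet at each pin, and suppose there are just enough pins to prevent motion. {\it In how many ways can the structure be put together?}

The size of the problem is measured by the number $L$ of independent loops, since each loop imposes one vector equation. Following the usage in kinematics and in most recent work on rigid graphs, we count solutions over the complex numbers. We determine the exponential growth rate of the maximum: it is exactly $4$ per loop.

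\medskip
\noindent{\bf Historical Perspective.} When all pieces are bars, the structure is a Laman graph. Borcea and Streinu \cite{BS} showed that a Laman graph on $n$ vertices has at most $\binom{2n-4}{n-2}$ embeddings, twice the degree of the Cayley--Menger variety, and asked how far this is from the truth. The upper bound was later lowered to $O(3.78^n)$ \cite{BEV} and to $O(3.47^n)$ \cite{BET}. Gluing graphs found by computer gives about $2.599^n$ complex embeddings \cite{Gr} and $2.378^n$ real ones \cite{BELT}.

For arbitrary pieces, this is the problem of counting {\em assembly modes} in the theory of mechanisms. Wampler \cite{Wa} obtained the general bound $\binom{2L}{L}$. The indecomposable structures with one to four loops have been solved case by case, with largest counts $2$, $6$, $18$ and $58$ (see \cite{RT}), where the bound gives $2$, $6$, $20$ and $70$. Wunderlich \cite{Wu} constructed mechanisms tracing curves of degree $2\cdot3^L$. We know of no earlier family with a growth rate above $3$ per loop.

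\medskip
\noindent{\bf Minimally Rigid Linkages.} A Laman graph on $n$ vertices has $L=n-2$ loops, so the bounds of \cite{BS} and \cite{Wa} are the same number. Linkages are also implicit in the lower bounds of \cite{BS}. Their building block, the Desargues graph, becomes a linkage with two loops when its two triangles are regarded as solid pieces. Its $24$ embeddings are the $\binom42=6$ embeddings of that linkage, for each of the four ways to flip the triangles.

\medskip
\noindent{\bf Techniques and Results.} Let $A(L)$ be the largest number of complex embeddings of a minimally rigid planar linkage with $L$ loops and generic dimensions.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all $L\ge2$,
$$4^{\,L-C\sqrt L\log^2L}\ \le\ A(L)\ \le\ \binom{2L}{L}.$$
In particular $A(L)^{1/L}\to4$. The lower bound holds for linkages in which every joint belongs to exactly two links and every link other than the frame has at most three joints.
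\end{theorem}

For mechanisms we obtain:

\begin{theorem}\label{curves}
Let $D(L)$ be the largest degree of a coupler curve of a planar one-degree-of-freedom mechanism with $L$ loops and generic dimensions. There is a constant $C$ such that, for all $L\ge2$,
$$4^{\,L-C\sqrt L\log^2L}\ \le\ D(L)\ \le\ \binom{2L+2}{L+1}.$$
\end{theorem}

The lower bounds are the new part. The upper bounds follow the bilinear count of \cite{Wa}, which we include for completeness.

In suitable coordinates, a squared length is a product $\Delta x\,\Delta y$. When it tends to zero, each link must collapse either in $x$ or in $y$. This degeneration underlies the algorithm of Capco et al.\ \cite{Ca} and the matroid bounds of Clarke et al.\ \cite{Cl} for Laman graphs. With $2L$ links there are $4^L$ choices, and the task is to lose only a subexponential factor of them.

We use links with three joints. Such a link either copies one known $x$-coordinate to two joints, or combines two known $x$-coordinates into a third. If the $x$-coordinates can all be computed in this way, then the $y$-coordinates can be computed in the reverse order. For random choices, copying and combining balance exactly, so the computation behaves like an unbiased random walk and seldom gets stuck. The probabilistic tools are the pairing model of Bollob\'as \cite{Bo} and an exploration in the manner of \cite{MR} and of the peeling decoder of \cite{Lu}.

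\medskip
\noindent{\bf Future Perspectives and Open Questions.} Our theorems concern complex embeddings of linkages. They do not improve the bounds for Laman graphs, and they give no new lower bound on real Euclidean embeddings. The real growth rate asked for in \cite{BS} remains open, for graphs and for linkages.

We also do not know whether $A(L)$ is within a polynomial factor of $\binom{2L}{L}$, or what the growth rate is for spatial linkages.

\section{Definitions and Preliminaries}

We fix the terminology for linkages and recall the fact that lets us pass from special dimensions to generic ones.

\medskip
\noindent{\bf Linkages.} A {\em linkage} $H$ consists of a finite set $V$ of {\em joints} and a list of subsets $B_0,B_1,\dots,B_h\subseteq V$, the {\em links}, each with at least two joints. The link $B_0$ is the {\em frame}. A link with two joints is a {\em bar}. We assume that the bipartite incidence graph of links and joints is connected. It has $I=\sum_{i=0}^h|B_i|$ edges, and its cycle rank
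$$L=I-|V|-h$$
is the {\em number of loops}. The {\em mobility} of $H$ is $h-2L$.

\medskip
\noindent{\bf Isotropic Coordinates.} We describe a point $(X,Y)\in\C^2$ by $x=X+\sqrt{-1}\,Y$ and $y=X-\sqrt{-1}\,Y$. The squared distance between $(x,y)$ and $(x',y')$ is then $(x-x')(y-y')$. The orientation-preserving rigid motions are the maps
$$(x,y)\mapsto(ux+s,\ vy+t),\qquad uv=1.$$
They form a smooth irreducible variety $\mathcal G$ of dimension $3$.

\medskip
\noindent{\bf The Embedding Problem.} A {\em shape} for $H$ specifies, for each $i$ and each $e\in B_i$, the position $\sigma_{ie}=(a_{ie},b_{ie})\in\C^2$ of joint $e$ on link $i$. An {\em embedding} with this shape consists of motions $g_0,\dots,g_h$, with $g_0$ the identity, and points $p_e=(x_e,y_e)$ such that
$$g_i(\sigma_{ie})=p_e\qquad\text{whenever } e\in B_i .$$
The embeddings therefore form a fibre of the map
$$\Phi:\mathcal G^h\times(\C^2)^V\longrightarrow\C^{2I},\qquad (g,p)\mapsto\big(g_i^{-1}(p_e)\big)_{e\in B_i}.$$
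The dimension of the source exceeds that of the target by $3h+2|V|-2I=h-2L$, which is the mobility.

\begin{df}
Suppose that $\Phi$ is dominant. We call $H$ {\bf minimally rigid} if its mobility is $0$, and a {\bf one-degree-of-freedom (1DOF) mechanism} if its mobility is $1$.
\end{df}

A property holds for {\em generic} shapes if it holds outside a proper algebraic subset of $\C^{2I}$. Real Euclidean shapes are Zariski dense, so almost all of them are generic.

A minimally rigid linkage with generic shape has $c(H)=\deg\Phi$ embeddings. For a Laman graph with one edge as the frame, $c(H)$ is the usual number of complex embeddings, with mirror images counted separately.

The embeddings of a 1DOF mechanism with generic shape form a curve. The {\em coupler curve} of a joint $e$, which may belong to just one link, is the one-dimensional part of the closure of the set of positions $p_e$. Its degree does not depend on the generic shape.

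\medskip
\noindent{\bf Isolated Solutions.} We use the following standard fact \cite[Ch.~5, \S2]{GH}.

\begin{lemma}\label{open}
Let $F$ be a holomorphic map between complex manifolds of equal dimension. Let $z_1,\dots,z_N$ be isolated points of $F^{-1}(w)$, with neighbourhoods $O_1,\dots,O_N$. Then every point close enough to $w$ has a preimage in each $O_j$.
\end{lemma}

In particular, if $H$ has mobility $0$ and some shape has $N\ge1$ isolated embeddings, then $H$ is minimally rigid and $c(H)\ge N$.

\section{Segre and Cayley--Menger Varieties}

Write $g_i(x,y)=(u_ix+s_i,\,v_iy+t_i)$, with $u_0=v_0=1$ and $s_0=t_0=0$. An embedding is a solution of
\begin{equation}\label{sys}
x_e=u_ia_{ie}+s_i,\qquad y_e=v_ib_{ie}+t_i\quad(e\in B_i),\qquad u_iv_i=1\quad(1\le i\le h).
\end{equation}
The first group consists of $I$ linear equations in the $|V|+2h$ unknowns $x,u,s$. It defines an affine space $\mathcal X$. The second group likewise defines an affine space $\mathcal Y$.

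\begin{prop}\label{segre}
If $\Phi$ is dominant and the shape is generic, then $\dim\mathcal X=\dim\mathcal Y=h-L$.
\end{prop}

\begin{proof}
The set of embeddings is non-empty and has dimension $h-2L$. Both spaces are therefore non-empty, and each has dimension at least $|V|+2h-I=h-L$. The embeddings are cut out of $\mathcal X\times\mathcal Y$ by $h$ equations, so $\dim\mathcal X+\dim\mathcal Y-h\le h-2L$. This forces equality.
\end{proof}

Put $r=h-L$ and complete $\mathcal X\times\mathcal Y$ to the Segre variety $\PP^r\times\PP^r$, of degree $\binom{2r}{r}$. Each equation $u_iv_i=1$ is a hyperplane section. A section by $2r$ hyperplanes has at most $\binom{2r}{r}$ isolated points \cite[Ex.~8.4.2]{Fu}.

\medskip
\noindent{\bf Remark.} The map $(\xi,\eta)\mapsto\xi\eta^T+\eta\xi^T$ sends $\PP^r\times\PP^r$ two-to-one onto the symmetric matrices of rank at most $2$. In Gram coordinates, these form the Cayley--Menger variety $CM^{2,r+2}$ of \cite{BS}. This explains why the two classical bounds agree.

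\section{The Upper Bounds}

For a minimally rigid linkage, $h=2L$ and $r=L$. The embeddings are isolated points of a section of $\PP^L\times\PP^L$ by $2L$ hyperplanes. Hence $A(L)\le\binom{2L}{L}$.

For a 1DOF mechanism, $h=2L+1$ and $r=L+1$. Requiring $p_e$ to lie on a general line is one more hyperplane section. It leaves finitely many embeddings, at least one for each point where the line meets the coupler curve. Hence $D(L)\le\binom{2L+2}{L+1}$.

\section{Lower Bounds}

We first associate a linkage to a trivalent graph and show that certain orientations of the graph give distinct embeddings. We then find graphs with many such orientations. A small addition to the construction deals with coupler curves.

\medskip
\noindent{\bf Networks.} A {\em network} $\Gamma$ has $m\ge1$ {\em nodes}, each with three half-edges. Some pairs of half-edges at distinct nodes are joined into {\em edges}. The remaining $k$ half-edges are {\em legs}. Cycles are undirected unless we say otherwise, and two parallel edges form a cycle.

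An {\em orientation} gives a direction to every edge and leg. A leg pointing towards its node is an {\em input}, and any other leg is an {\em output}. A node is a {\em fork} if exactly one of its half-edges points in, and a {\em merge} if exactly two do.

\begin{df}
An orientation is {\bf admissible} if
\begin{enumerate}
\item[(i)] every node is a fork or a merge;
\item[(ii)] there is no directed cycle;
\item[(iii)] no cycle contains exactly one fork or exactly one merge.
\end{enumerate}
\end{df}

Reversing all directions preserves admissibility. It exchanges forks with merges and inputs with outputs.

An admissible orientation is determined by its merges and its inputs. Indeed, suppose two orientations share these data. The edges on which they differ have equal in-degree and out-degree at each node. If there are any such edges, they contain a directed cycle.

The linkage $H(\Gamma)$ has one joint for each edge and each leg of $\Gamma$, and one more joint $o_e$ for each leg $e$. Its links are:
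\begin{itemize}
\item for each node, a link containing its three edges or legs;
\item for each leg $e$, the bar $\{e,o_e\}$;
\item the frame, consisting of all the $o_e$.
\end{itemize}
Every joint lies in exactly two links. If $\Gamma$ has an admissible orientation, then each component of $\Gamma$ has an input and an output. So the frame has at least two joints and $H(\Gamma)$ is connected. We have $h=m+k$, $I=3m+3k$ and $|V|=I/2$. Thus $H(\Gamma)$ has $(m+k)/2$ loops and mobility $0$.

\begin{prop}\label{orient}
If $\Gamma$ has $N\ge1$ admissible orientations, then $H(\Gamma)$ is minimally rigid and $c(H(\Gamma))\ge N$.
\end{prop}

A single node has $6$ admissible orientations, and $H(\Gamma)$ is then the Desargues linkage. A tree with $m$ nodes has $2\cdot3^m$, so trees give Wunderlich's rate of $3$ per loop. To reach $4$ we will need networks with few legs.

\medskip
\noindent{\bf From Orientations to Embeddings.} Choose algebraically independent complex numbers $c_i$, one for each node, and $\alpha_e,\beta_e$, one pair for each leg. Introduce also a parameter $\lambda_i$ for each node and $\lambda_e$ for each leg.

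At each node $i$, fix names $e,e',e''$ for its three joints, and place them on the link at $(0,0)$, $(1,\lambda_i)$ and $(c_i,c_i\lambda_i)$. On the bar of a leg $e$, place $o_e$ at $(0,0)$ and $e$ at $(1,\lambda_e)$. On the frame, place $o_e$ at $(\alpha_e,\beta_e)$.

If all the $\lambda$'s are non-zero, the positions of the joints determine the motions, and (\ref{sys}) is equivalent to
\begin{align}
x_{e''}-x_e&=c_i(x_{e'}-x_e)&&\text{at each node } i,\label{lx}\\
y_{e''}-y_e&=c_i(y_{e'}-y_e)&&\text{at each node } i,\label{ly}\\
(x_{e'}-x_e)(y_{e'}-y_e)&=\lambda_i&&\text{at each node } i,\label{qn}\\
(x_e-\alpha_e)(y_e-\beta_e)&=\lambda_e&&\text{at each leg } e.\label{ql}
\end{align}
These are $3m+k$ equations in $3m+k$ unknowns. We first solve them at $\lambda=0$.

\begin{lemma}\label{forward}
Fix an admissible orientation. The equations (\ref{lx}), together with
\begin{equation}\label{choice}
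x_{e'}=x_e\ \text{ at each fork},\qquad x_e=\alpha_e\ \text{ at each input},
\end{equation}
have a unique solution. It satisfies $x_{e'}\ne x_e$ at each merge and $x_e\ne\alpha_e$ at each output.
\end{lemma}

\begin{proof}
By (ii), the nodes can be ordered so that all edges point forward. We treat them in this order.

At a fork, the equations copy the incoming value to both outgoing joints. At a merge $i$ with incoming values $\xi,\xi'$, suitably named, equation (\ref{lx}) says that the outgoing value is
\begin{equation}\label{mix}
(1-\gamma_i)\,\xi+\gamma_i\,\xi'.
\end{equation}
Here $\gamma_i$ is $c_i$, $1/c_i$ or $1/(1-c_i)$, according as the outgoing joint is $e''$, $e'$ or $e$. This proves existence and uniqueness. The number $\alpha_e$ of an output $e$ is never used, so $x_e\ne\alpha_e$ by algebraic independence.

Starting at any edge or leg, walk backwards through forks until you reach an input or the outgoing joint of a merge. Call this the {\em origin} of the joint. A joint has the same value as its origin.

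The two incoming joints of a merge have different origins. Otherwise their backward walks would first meet at a fork, and would form a cycle containing this merge and no other. That contradicts (iii).

We now show by induction that different origins have different values. This is clear for the inputs. When we reach a merge $i$, the induction hypothesis gives $\xi\ne\xi'$. All values found so far lie in the field generated by the $\alpha$'s and by the $c_j$ of earlier nodes. Since $\gamma_i$ is transcendental over that field, so is (\ref{mix}). The new origin therefore has a new value. In particular, the three values at each merge are distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orient}]
Given an admissible orientation, take $x$ from Lemma \ref{forward}. Take $y$ from the same lemma, applied to the reversed orientation with $\beta$ in place of $\alpha$. Then $(x,y)$ solves (\ref{lx})--(\ref{ql}) at $\lambda=0$. In each product in (\ref{qn}) and (\ref{ql}), exactly one factor vanishes. It is the $x$-factor at forks and inputs, and the $y$-factor at merges and outputs.

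The solution thus determines the merges and the inputs. So the $N$ orientations give $N$ different solutions.

At such a solution, the differential of each product is a non-zero multiple of the differential of its vanishing factor. If $(\dot x,\dot y)$ lies in the kernel of the Jacobian, then $\dot x$ satisfies the homogeneous version of (\ref{lx}) and (\ref{choice}). By uniqueness in Lemma \ref{forward}, $\dot x=0$. In the same way $\dot y=0$.

All $N$ solutions are therefore non-singular. By the implicit function theorem, they persist as distinct isolated solutions when the $\lambda$'s are small and non-zero. They are then isolated embeddings of $H(\Gamma)$, and Lemma \ref{open} applies.
\end{proof}

\medskip
\noindent{\bf Networks with Many Orientations.} There are $2^m$ ways to declare each of $m$ nodes a fork or a merge. We show that a single network with few legs can realize $2^{m-o(m)}$ of them.

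\begin{prop}\label{random}
There is a constant $C_0$ with the following property. Put $K(m)=\lceil C_0\sqrt m\log m\rceil$. For each even $m\ge2$ there is a network with $m$ nodes and at most $2K(m)$ legs that has at least
$$N(m)=2^{m-1}(6m+1)^{-K(m)}$$
admissible orientations, all with the same inputs.
\end{prop}

\begin{proof}
Take $m$ nodes with three half-edges each, and pair the $3m$ half-edges uniformly at random. For now, an edge may join a node to itself. Independently, give each node the {\em type} fork or merge by a fair coin. We will cut a few edges into legs so that these types come from an admissible orientation.

\medskip
\noindent{\em The exploration.} We visit the half-edges one at a time. The first half-edge visited at a node is declared {\em incoming}, and the third {\em outgoing}. The second is outgoing at a fork and incoming at a merge. A node is {\em complete} once its incoming half-edges have been visited, that is, after one visit for a fork and two for a merge. The unvisited half-edges of complete nodes are {\em active}. A half-edge is thus outgoing exactly when it is active at the moment of its visit.

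The visits take place in rounds $t=0,\dots,3m/2-1$. In each round we choose, by a fixed rule, an active half-edge if there is one, and otherwise any unvisited half-edge. We visit it, reveal its partner, and visit the partner. The type of a node is revealed at its first visit.

Given the past, the partner in round $t$ is uniform among the other $3m-2t-1$ unvisited half-edges. The types, in the order in which they are revealed, are independent fair coins. Let $W_j$ be the number of forks minus the number of merges among the first $j$ nodes visited. Then $W_0,\dots,W_m$ is a simple random walk. Its range $\Delta=\max_jW_j-\min_jW_j$ satisfies
$$\E\Delta\le2\big(\E\max_jW_j^2\big)^{1/2}\le4\sqrt m$$
by Doob's inequality.

\medskip
\noindent{\em Edges that cannot be directed.} At a moment between rounds, let $S$ be the number of active half-edges and $j$ the number of nodes visited. Let $P$ and $Q$ count the revealed edges with two incoming ends and with two outgoing ends, respectively. We claim that
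\begin{equation}\label{walk}
S=W_j+2P-2Q.
\end{equation}
After one, two and three visits, a fork has $2,1,0$ active half-edges and a merge has $0,1,0$. In each case this equals the number of incoming visits minus the number of outgoing visits, plus $1$ for a fork or minus $1$ for a merge. Summing over the visited nodes gives (\ref{walk}).

The number $P$ can increase only in a round that starts with $S=0$, and round $0$ is such a round. Comparing (\ref{walk}) with its value at the start of the most recent such round, we find that $S\le\Delta+2$ between any two rounds.

The number $Q$ can increase only when the chosen half-edge and its partner are both active at the start of the round. In round $t$ this has conditional probability at most $S/(3m-2t-1)$. Hence the final value of $Q$ satisfies
$$\E Q\le(4\sqrt m+2)\sum_{t}\frac1{3m-2t-1}=O(\sqrt m\log m).$$
At the end $S=0$, so $P\le Q+\Delta$ by (\ref{walk}). Thus $\E(P+Q)=O(\sqrt m\log m)$.

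\medskip
\noindent{\em Bad cycles.} Call a cycle {\em bad} if it has exactly one fork or exactly one merge. In particular, an edge from a node to itself is a bad cycle. The expected number of cycles of length $\ell$ in the random pairing is
$$\frac1{2\ell}\prod_{j=0}^{\ell-1}\frac{6(m-j)}{3m-1-2j},$$
and each is bad with probability at most $2\ell\,2^{-\ell}$. For $1\le j<m$ we have
$$\frac{3m-3j}{3m-1-2j}=1-\frac{j-1}{3m-1-2j}\le\exp\Big(-\frac{j-1}{3m}\Big).$$
So the expected number of bad cycles is at most
$$\sum_{\ell=1}^m\ \prod_{j=0}^{\ell-1}\frac{3m-3j}{3m-1-2j}\ \le\ 2\sum_{\ell\ge1}\exp\Big(-\frac{(\ell-1)(\ell-2)}{6m}\Big)=O(\sqrt m).$$

\medskip
\noindent{\em Cutting.} Cut each of the $P+Q$ edges above into two legs, and do the same with one edge of each bad cycle. Direct all half-edges as declared in the exploration. The result is an oriented network satisfying (i) and (iii), with the prescribed types.

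To check (ii), consider an edge that was not cut. It joins two different nodes, so neither visit in its round affects the status of the other half-edge. At the start of that round, the node at its tail was therefore complete and the node at its head was not. Every edge thus points forward in the order in which nodes become complete, and the orientation is admissible.

For a suitable $C_0$, the expected number of cut edges is at most $K/2$, where $K=K(m)$. By Markov's inequality, at most $K$ edges are cut with probability at least $1/2$. Hence there is one pairing for which at least $2^{m-1}$ assignments of types need at most $K$ cuts.

This pairing has $3m/2$ edges, and the two legs of a cut edge can be directed in four ways. So there are at most $(6m+1)^K$ possibilities for the cut edges together with the directions of their legs. One possibility occurs for at least $N(m)$ assignments. These give distinct admissible orientations of one network, all with the same inputs.
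\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A {\em dyad} is a pair of bars with a common new joint, whose other ends are new joints of the frame. Adding a dyad to a minimally rigid linkage adds one loop and doubles the number of embeddings. In particular $A(L)\ge1$, so by enlarging $C$ we may assume that $L$ is large.

Put $m=2L-10K(2L)$ and take $\Gamma$ from Proposition \ref{random}. The linkage $H(\Gamma)$ has at most $m/2+K(m)\le L$ loops. Add dyads until it has exactly $L$. By Proposition \ref{orient},
$$A(L)\ge N(m)=4^{\,L-O(\sqrt L\log^2L)}.\qedhere$$
\end{proof}

\medskip
\noindent{\bf Coupler Curves.} Removing a bar from $H(\Gamma)$ gives a mechanism. Its coupler curve could still have small degree, because many embeddings might put the tracing joint at the same point. We prevent this by making one joint depend on every merge.

\begin{proof}[Proof of Theorem \ref{curves}]
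Adding a dyad to a 1DOF mechanism gives a 1DOF mechanism with the same coupler curve. We may again assume that $L$ is large, and it suffices to use at most $L$ loops.

Take $m$ and $\Gamma$ as in the preceding proof, with $N\ge N(m)$ admissible orientations having the same $q\ge1$ outputs. Extend $\Gamma$ to a network $\Gamma^*$ as follows.
\begin{enumerate}
\item Lead each output into a new merge, whose other incoming half-edge is a new input.
\item Lead each of these merges into a new fork, one of whose branches is a new output.
\item Collect the $q$ remaining branches, through a binary tree of $q-1$ new merges, into a single output $e^*$.
\end{enumerate}
The new nodes form a tree. A cycle that meets this tree passes through at least two new merges and two new forks. So all $N$ orientations extend to admissible orientations of $\Gamma^*$, again with the same inputs. In each of them, every node has a directed path to $e^*$.

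We claim that the $N$ values of $x_{e^*}$ given by Lemma \ref{forward} are distinct. For a fixed orientation, $x_{e^*}$ is a polynomial in the $\alpha$'s and the weights $\gamma_j$ of the merges. By (\ref{mix}), its derivative with respect to $\gamma_i$ is $(\xi'-\xi)T_i$. Here $T_i$ is a sum over the directed paths from the outgoing joint of $i$ to $e^*$. Each path contributes a product with one factor, $\gamma_j$ or $1-\gamma_j$, for each merge $j$ that it crosses.

The polynomial $T_i$ is positive when all $\gamma_j=1/2$, and $\xi'-\xi\ne0$ by Lemma \ref{forward}. As a rational function of the $c$'s and $\alpha$'s, the value $x_{e^*}$ therefore depends on $c_i$ exactly when $i$ is a merge. Our $N$ orientations have different sets of merges, so they give different rational functions with rational coefficients. These take different values at an algebraically independent point. This proves the claim.

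Let $M$ be $H(\Gamma^*)$ without the joint $o_{e^*}$ and the bar $\{e^*,o_{e^*}\}$. It has mobility $1$. The network $\Gamma^*$ has $m+3q-1$ nodes and $k+q+1$ legs, where $q\le k\le2K(m)$. So $M$ has at most $m/2+5K(m)\le L$ loops.

In the system (\ref{lx})--(\ref{ql}) for $\Gamma^*$, replace the equation of the leg $e^*$ by $y_{e^*}=\beta_{e^*}$. This removes a non-zero factor at each of our $N$ solutions, so they remain non-singular. For small non-zero $\lambda$'s they give $N$ isolated points, with distinct values of $x_{e^*}$, in one fibre of the map $(\Phi,y_{e^*})$ for $M$.

The source and target of this map have equal dimension. By Lemma \ref{open}, $\Phi$ is dominant, so $M$ is a 1DOF mechanism. By the same lemma, for every nearby shape and every $\beta$ near $\beta_{e^*}$, the joint $e^*$ has at least $N$ different positions on the line $y=\beta$.

Fix a generic nearby shape. For all but finitely many $\beta$, these positions lie on the coupler curve and the line is not a component of it. The curve therefore has degree at least $N\ge4^{L-O(\sqrt L\log^2L)}$.
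\end{proof}

Finally, the parameters $c,\alpha,\beta,\lambda$ may all be chosen real. The solutions we constructed then have real $x$ and $y$, so they are real embeddings for the indefinite metric $\Delta x\,\Delta y$. A Euclidean embedding requires $y=\bar x$ instead, and the degeneration used here does not control that condition.

\end{document}
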